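# LONG-LIVED AND PERMANENT MOVING KINKS IN A HOT ACOUSTIC CHAIN WITH MORSE OR EXP-6 POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $N$ atoms with Morse or sufficiently steep Exp-6 bonds is treated rigorously at large energy $E$. For every initial state, the atoms exchange $N$ almost constant velocities during a time $\exp(E^{1/(130N)})$. Each isolated velocity travels along the ring as a kink. In thermal equilibrium the kinks never decay, with probability tending to one. For a power-law repulsion, a single triple collision can destroy this picture.

## I. INTRODUCTION

Metlov and Eremeichenkova [1] simulated a hot ring of 100 atoms with the Exp-6 potential. In equilibrium they observed a finite number of supersonic kinks, which crossed one another and lived for about a thousand phonon periods. Their evidence is numerical.

Rigorous work on kinks in such chains mostly concerns a single wave on a background at rest. Existence is due to Friesecke and Wattis [2], and stability at high energy, for singular potentials, to Herrmann and Matthies [3].

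For an excited background, the known results require low energy or a small parameter in the potential; see the survey [4]. Rink [5] obtained invariant tori near the ground state. Grava, Maspero, Mazzuca and Ponno [6] proved that the Toda integrals vary slowly at low temperature. Benettin, Orsatti and Ponno [7] showed that Lennard-Jones potentials approach the Toda potential as the repulsive exponent grows. The closest work is by Henrici and Kappeler [8]. They proved convexity of the Toda Hamiltonian, so that the KAM and Nekhoroshev theorems apply to sufficiently small perturbations on compact sets where all actions are positive.

These results do not cover a given potential at high energy. There the deviation from the Toda potential grows with the energy, and the rescaled Toda ring degenerates into a gas of hard points. A smallness threshold depending on a compact set gives no information in this limit.

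The aim of this article is to treat that limit. We obtain a stretched-exponential lifetime for all initial states and an infinite lifetime for most equilibrium states. The main point is that the admissible relative perturbation decreases only as a power of $\log E$, while the actual one decreases as a power of $E$.

Section II contains the model and three lemmas. The theorems and their proofs are in Sec. III.

## II. METHODS AND AUXILIARY ESTIMATES

### A. Model and scaling

Consider $N\ge3$ atoms of unit mass on a ring, with zero total momentum. The bond elongations $r_j$ satisfy $\sum r_j=N\ell$, with $\ell$ fixed. In suitable units the bond energy is $e^{-r}+W(r)$, where

$$W^{\rm Morse}=-2e^{-r/2},\qquad W^{\rm Exp\text{-}6}=\frac\alpha6\Big[1-\Big(1+\frac r\alpha\Big)^{-6}\Big].\tag{1}$$

The Morse bond is used for all real $r$. For Exp-6 we assume $E\le e^{\alpha-3}$. Some such condition is necessary, since its barrier against collapse is lower than $e^\alpha$. We call these two cases the *realistic chains*.

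Put $n=N-1$. Positive constants $c,C$ depend only on $N$ and $\ell$.

Set $x_j=r_j+\log E$, divide velocities by $\sqrt E$, and multiply time by $\sqrt E$. The energy divided by $E$ becomes

$$H=H_0+U(x),\qquad H_0=\sum_j\Big(\frac{p_j^2}2+a_j^2\Big),\qquad a_j=e^{-x_j/2}.\tag{2}$$

Here $x_j=q_{j+1}-q_j$, $q_{j+N}=q_j+L$, and $L=N(\ell+\log E)$. Phase points $z=(q,p)$ obey $\sum p_j=\sum(q_j-jL/N)=0$. Throughout, $L$ is sufficiently large.

We use only that $U$ is real on real points, and holomorphic with $|U|\le\delta$ on

$$\mathcal X=\Big\{x:\ \sum x_j=L,\ \operatorname{Re}x_j>-2,\ |\operatorname{Im}x_j|<1\Big\}.$$

On this set $|r_j|\le C\log E$. For Morse we can take $\delta=CE^{-1/2}$. For Exp-6, $|W'|=|1+r/\alpha|^{-7}\le(\log E+3)^7$, so we can take $\delta=C(\log E)^8/E$.

The states of energy at most $E$ form the set

$$\mathcal P=\{H\le1,\ x_j>-1\text{ for all }j\}.$$

The second condition excludes the collapsed Exp-6 states. On $\mathcal P$ we have $H_0\le1+\delta$, hence $x_j\ge-\delta$. Thus $\mathcal P$ is compact and invariant.

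Our standing assumption is that an integer $Q$ satisfies

$$L\le Q\le e^{L/(100N^2)},\qquad \delta\le Q^{-64N}.\tag{3}$$

For the realistic chains and large $E$, one may take $Q=\lceil E^{1/(129N)}\rceil$.

### B. The Toda ring

We recall the standard theory of $H_0$ [9,10]. Let $\mathsf J$ be the infinite periodic Jacobi matrix with diagonal $p_j$ and off-diagonal $a_j$. Let $J(\varphi)$ be its $N\times N$ restriction to sequences with $\psi_{j+N}=e^{i\varphi}\psi_j$. Then

$$\det(s-J(\varphi))=P(s)-2\varepsilon\cos\varphi,\qquad \varepsilon=\prod a_j=e^{-L/2}.$$

For real $z$, the $k$th eigenvalue $\lambda_k(\varphi)$ sweeps the $k$th band of $\{|P|\le2\varepsilon\}$. Write $J=J(\pi/2)$. Its eigenvalues $\lambda_1<\dots<\lambda_N$ are the roots of $P$, and

$$\sum\lambda_k=0,\qquad H_0=\tfrac12|\lambda|^2.$$

Since $J$ is Hermitian, the eigenvalues of any complex matrix $J'$ can be labelled so that $|\lambda_k'-\lambda_k|\le2N\|J'-J\|$. In Sec. III C, $\lambda_k$ will be identified with the atomic velocity carried by the $k$th kink.

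Functions of the coefficients of $P$ Poisson commute. If $Z$ is such a function, then $dZ=\operatorname{tr}(Y\,dJ)$ with $Y=F(J)$, where $F$ is a polynomial of degree less than $N$ depending only on $P$. The flow of $Z$ is

$$\dot q_j=Y_{jj}-N^{-1}\operatorname{tr}Y,\qquad \dot J=[B,J].$$

Here $B$ is the restriction of half the difference between the strictly lower and upper parts of $F(\mathsf J)$.

The entries of $F(\mathsf J)$ are linear functions of $Y$. Indeed, the diagonals agree, and for $j<k$ the entries $Y_{jk},Y_{kj}$ equal $F(\mathsf J)_{jk}\mp iF(\mathsf J)_{j,k-N}$. Since $F$ is conserved, $\dot Y=[B,Y]$. Hence, while the $a_j$ remain bounded,

$$|\dot z|\le C\|Y\|,\qquad \|\dot Y\|\le C\|Y\|^2.\tag{4}$$

This also holds for complex points and complex time.

By [11], the phase space has global real analytic canonical coordinates $(\xi_k,\zeta_k)\in\mathbb R^{2n}$ in which $H_0$ depends only on $I_k=(\xi_k^2+\zeta_k^2)/2$. These are the actions of [10]:

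$$I_k=\frac1\pi\int_{k\text{th gap}}\operatorname{arccosh}\frac{|P(s)|}{2\varepsilon}\,ds.\tag{5}$$

In particular, each $I_k$ generates a $2\pi$-periodic flow.

### C. Three lemmas

The first lemma controls the Toda flow $\Phi_0^t$ uniformly in $L$. It uses the solution of the open lattice by minors [12] and the expansion of minors in non-colliding paths [13].

**Lemma 1.** *Let $z$ be real with $H_0(z)\le2$, let $T\ge1$, and let $z'$ be complex with $|z'-z|\le\rho\le cT^{-4}$. Then $\Phi_0^tz'$ exists for $0\le t\le T$, and $|\Phi_0^tz'-\Phi_0^tz|\le C\rho T^4$.*

*Proof.* Extend the data periodically and cut out a long open chain. Let $A$ be its Jacobi matrix with diagonal $-p_j$ and off-diagonal $a_j$. Put

$$\tau_k(t)=e^{t\sum_{j\le k}p_j}\det\big[(e^{tA})_{ij}\big]_{i,j\le k}.$$

As long as no $\tau_k$ vanishes, the solution is $q_k(t)=q_k+tp_k-\log(\tau_k/\tau_{k-1})$. Moreover,

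$$\log\tau_k(t)=\int_0^t(t-s)\,a_k(s)^2\,ds.$$

For real data, isospectrality gives $a_k(s)\le\|A\|$. Therefore $1\le\tau_k\le e^{\|A\|^2t^2}$.

Expand $e^{tA}$, acting on the appropriate exterior power, in its off-diagonal entries. This writes $\tau_k$ as an integral over histories of particles that hop to vacant adjacent sites. Initially and finally they occupy the sites $j\le k$. The weight of a history is the product of the $a_j$ over its hops, multiplied by

$$\exp\int_0^t\Big(\sum_{j\le k}p_j-\sum_{j\text{ occupied at time }s}p_j\Big)ds.$$

Particles never cross, so the weights are positive for real data. Let $\mathbb E$ be the normalized average for $z$, and let $\nu$ be the number of hops. Replacing every $a_j$ by $ea_j$ in the bound on $\tau_k$ gives $\mathbb Ee^\nu\le e^{CT^2}$.

The occupied set differs from the initial one in at most $2\nu$ sites. Passing from $z$ to $z'$ therefore changes the logarithm of a weight by at most $3\rho T\nu$. By Jensen's inequality,

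$$\Big|\frac{\tau_k(z')}{\tau_k(z)}-1\Big|\le\mathbb Ee^{3\rho T\nu}-1\le e^{C\rho T^3}-1.$$

So the $\tau_k(z')$ do not vanish, and the positions differ by at most $C\rho T^3$. Integrating the forces, we find that the velocities differ by at most $C\rho T^4$.

These bounds do not depend on the length of the open chain. Send both ends to infinity along a convergent subsequence. The limits have bounded $(p,a)$. By uniqueness of bounded solutions, they are the periodic solutions. ∎

Next we put the actions into an exact form of Sutherland's asymptotic Bethe equations [14]. Let $\langle\cdot\rangle$ denote the average over the phases $\varphi,\varphi'$. Define the odd function $G(s)=s\log|s|-s$, and

$$\Gamma(s)=Ls+2\sum_j\langle G(s-\lambda_j(\varphi))\rangle .$$

Then $\Gamma'=2\langle\log|P/\varepsilon-2\cos\varphi|\rangle$. This vanishes on the bands and equals $2\operatorname{arccosh}(|P|/2\varepsilon)$ on the gaps. Let $\mathcal A_k$ be the value of $\Gamma$ on the $k$th band. By (5), $2\pi I_k=\mathcal A_{k+1}-\mathcal A_k$.

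For $u\in\mathbb R^N$, averaging $\Gamma$ over the bands and using oddness gives

$$K_u:=\sum_ku_k\mathcal A_k=L\sum_ku_k\langle\lambda_k(\varphi)\rangle+\sum_{j,k}(u_k-u_j)\big\langle G(\lambda_k(\varphi)-\lambda_j(\varphi'))\big\rangle.\tag{6}$$

In particular, $\sum\mathcal A_k=0$. If $m\in\mathbb Z^N$ and $\sum m_k=0$, then $K_m$ is an integer combination of the $2\pi I_k$, so its flow has period one.

Pairs with $u_j=u_k$ drop out of (6). This will allow arbitrarily close eigenvalues. Put

$$K^0_u(\lambda)=L\,u\cdot\lambda+\sum_{u_j\ne u_k}(u_k-u_j)G(\lambda_k-\lambda_j),$$

with $G$ continued holomorphically to the two half-planes $\operatorname{Re}s\ne0$.

**Lemma 2.** *Let $\lambda^*$ be real with $|\lambda^*|\le2$, and let $4\varepsilon\le\eta^N\le1$. Suppose $u_j=u_k$ whenever $|\lambda_j^*-\lambda_k^*|<10\eta$. Then $K_u$ extends holomorphically in the coefficients of $P$ to all monic $P$ whose roots can be labelled with $|\lambda_k-\lambda_k^*|<\eta$. On that set,*

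$$|K_u-K_u^0|\le CL|u|\,\varepsilon\eta^{-N}.$$

*Proof.* The rule $u(s)=u_k$ for $|s-\lambda_k^*|<3\eta$ defines a locally constant function. The function $(u(s)-u(s'))G(s-s')$, taken to be zero when $u(s)=u(s')$, is holomorphic for such $s,s'$.

Take as contour the boundary of the union of the discs $|s-\lambda_k^*|<2\eta$. It has length at most $C\eta$, and on it $|P|\ge\eta^N$ and $|P'/P|\le N/\eta$. By Rouché's theorem, each component contains equally many roots of $P$ and of $P-2\varepsilon\cos\varphi$.

Hence (6) is an average of single and double contour integrals against

$$\frac{P'(s)\,ds}{2\pi i\,(P(s)-2\varepsilon\cos\varphi)}.$$

This gives the extension. Omitting the term $2\varepsilon\cos\varphi$ gives $K_u^0$ and changes this measure by a factor $1+O(\varepsilon\eta^{-N})$. ∎

Finally, let $\lambda$ be real with distinct entries, $\sum\lambda_k=0$ and $|\lambda|\le2$. Define a symmetric matrix $M$ by

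$$(Mv)_k=Lv_k+2\sum_j\beta_{kj}(v_k-v_j),\qquad \beta_{kj}=\log\max(|\lambda_k-\lambda_j|,Q^{-4n}).$$

The equation $Mv=\lambda$ is a finite version of the known equation for effective soliton velocities; see [15].

**Lemma 3.** *One has $\|M-L\|\le L/6$. The solution of $Mv=\lambda$ satisfies $\sum v_k=0$ and $|v_k-v_j|\le2|\lambda_k-\lambda_j|/L$.*

*Proof.* We have $|\beta_{kj}|\le\beta:=4n\log Q$, and $N\beta\le L/25$ by (3). Thus $\|M-L\|\le4N\beta\le L/6$. Summing the equations gives $\sum v_k=0$. Subtracting two of them gives

$$\lambda_k-\lambda_j=(v_k-v_j)\Big(L+2\sum_i\beta_{ki}\Big)+2\sum_i(v_j-v_i)(\beta_{ki}-\beta_{ji}).$$

Also,

$$|\lambda_j-\lambda_i|\,|\beta_{ki}-\beta_{ji}|\le4\beta|\lambda_k-\lambda_j|.$$

This is immediate if $|\lambda_j-\lambda_i|\le2|\lambda_k-\lambda_j|$, and otherwise follows from the mean value bound for the logarithm.

Let $d=\max|v_k-v_j|/|\lambda_k-\lambda_j|$. At a maximizing pair we obtain $Ld\le1+10N\beta d\le1+\frac25Ld$. Hence $Ld\le2$. ∎

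## III. RESULTS AND DISCUSSION

### A. Arbitrary initial conditions

**Theorem 1.** *Under (3), every solution in $\mathcal P$ satisfies*

$$|\lambda(t)-\lambda(0)|\le Q^{-2}\qquad\text{for }|t|\le e^Q.\tag{7}$$

*For the realistic chains at large $E$, the vector $\lambda$ therefore changes by at most $E^{-1/(65N)}$ during a time $\exp(E^{1/(130N)})$ in the original units.*

The proof follows Lochak's strategy of simultaneous approximation, averaging and convexity [16]. Averaging without angle variables was used near equilibria in [17]. Here the complex domains are built from the flows themselves, which keeps the estimates uniform as $L\to\infty$.

*Proof.* **Step 1: a periodic flow.** Let $\lambda^*=\lambda(0)$ and take the corresponding $v$ from Lemma 3. Apply Dirichlet's theorem to its first $n$ entries. We obtain an integer $1\le T\le Q^{4n}$ and $m\in\mathbb Z^N$ with

$$\sum m_k=0,\qquad |Tv_k-m_k|\le nQ^{-4}.$$

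Put $u=m/T$, so that $|u|\le C/L$. If $m_j\ne m_k$, then $|m_k-m_j|\le2T|v_k-v_j|$, and therefore

$$\frac1T\le|u_k-u_j|\le\frac4L|\lambda_k^*-\lambda_j^*|.\tag{8}$$

Thus Lemma 2 applies with $\eta=1/T$. Define

$$\Omega=K_u,\qquad Z=H_0-\Omega,\qquad b=\frac1{Q^2T},\qquad\rho=b^7.$$

The flow of $\Omega$ has period $T$. By (3), $\delta\le b^{16}$ and $\varepsilon T^{N+2}\le Q^{-42N^2}$.

**Step 2: convexity.** By (8), the cutoff in $\beta_{kj}$ is inactive whenever $u_j\ne u_k$. Hence $\nabla K_u^0(\lambda^*)=Mu$.

The second derivatives of $K^0_u$ are sums of quotients $\pm2(u_k-u_j)/(\lambda_k-\lambda_j)$. By (8) they are $O(1/L)$ on the polydisc of Lemma 2. That lemma and Cauchy's estimates now give

$$\nabla Z(\lambda^*)=M(v-u)+O(\varepsilon T^{N+1})=O(b/Q),$$

and $\nabla^2Z=1+O(1/L)$ for $|\lambda-\lambda^*|\le b$. For real $\lambda$ it follows that

$$|\nabla Z|\le2b\ \text{ if }|\lambda-\lambda^*|\le b,\qquad Z(\lambda)-Z(\lambda^*)\ge\frac{b^2}4\ \text{ if }|\lambda-\lambda^*|=b.\tag{9}$$

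**Step 3: complex domains.** Let $\mathcal B$ be the set of real phase points with $|\lambda-\lambda^*|\le b$. It is invariant under $\Phi_0^t$, and $H_0\le2$ on it. Let $\mathcal N_d$ be its open complex $d$-neighbourhood.

On $\mathcal B$, the matrix $Y$ belonging to $Z$ is Hermitian with eigenvalues $\partial Z/\partial\lambda_k$. Thus $\|Y\|\le2b$. As a function of a general complex matrix, $Z$ is holomorphic and bounded by $C$ within distance $c/T$ of $J(z)$, for $z\in\mathcal B$. Cauchy's estimate gives $\|Y\|\le2b+CT^2d$ on $\mathcal N_d$ when $d\le c/T$.

By Lemma 1, $\Phi_0^t$ maps $\mathcal N_\rho$ into $\mathcal N_{C\rho T^4}$ for $0\le t\le T$. There $\|Y\|\le3b$, since $\rho T^6=bQ^{-12}$.

Put $T'=c/b$ with $c$ small. The flow of $Z$ conserves $P$, so it stays in the domain of $Z$. By (4), starting from these points it exists for complex times $|\tau|\le2T'$, keeps $\|Y\|\le4b$, and moves points by less than $1/10$. Since $T\le T'$, we can define

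$$\Psi_{t,\tau}=\Phi_Z^{\tau-t}\circ\Phi_0^t\quad\text{on }\mathcal N_\rho,\qquad 0\le t\le T,\quad|\tau|<T'.$$

These maps are holomorphic and canonical. The flows commute, so varying $t$ moves a point along the flow of $\Omega$, and varying $\tau$ moves it along that of $Z$. The identity $\Psi_{T,\tau}=\Psi_{0,\tau}$ holds for real arguments, and hence for all arguments.

For $0<s\le1$ put

$$\mathcal D_s=\bigcup_{0\le t\le T,\ |\tau|<sT'}\Psi_{t,\tau}(\mathcal N_{s\rho}),\qquad\|f\|_s=\sup_{\mathcal D_s}|f|.$$

The flow of $\Omega$ preserves each $\mathcal D_s$ and has period $T$ there. On $\mathcal D_1$ we have $x\in\mathcal X$, so $\|U\|_1\le\delta$.

Write $\{f,g\}$ for the derivative of $f$ along the flow of $g$. Cauchy's estimates for $f\circ\Psi_{t,\tau}$, in $\tau$ and in $z$, give

$$\|\{f,Z\}\|_{s-\sigma}\le\frac{\|f\|_s}{\sigma T'},\qquad\|\{f,g\}\|_{s-\sigma}\le\frac{C\|f\|_s\|g\|_s}{(\sigma\rho)^2}.\tag{10}$$

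Likewise, if $\|\chi\|_s\le c(\sigma\rho)^2$, the flow of $\chi$ maps $\mathcal D_{s-2\sigma}$ into $\mathcal D_{s-\sigma}$ for times up to one. Indeed, $\Psi_{t,\tau}$ conjugates it to the flow of $\chi\circ\Psi_{t,\tau}$, whose speed on $\mathcal N_{(s-\sigma)\rho}$ is at most $C\|\chi\|_s/(\sigma\rho)$.

**Step 4: averaging.** Set $\sigma=1/(4Q)$. Suppose that after $j$ transformations the Hamiltonian on $\mathcal D_s$, $s=1-2j\sigma$, is $\Omega+Z+g+f$, where

$$\{g,\Omega\}=0,\qquad\|g\|_s\le\delta\sum_{i=0}^{j-1}e^{-i},\qquad\|f\|_s\le\delta e^{-j}.$$

This holds for $j=0$ with $g=0$ and $f=U$. Let $\bar f$ be the average of $f$ along the flow of $\Omega$, and put

$$\chi=\frac1T\int_0^Tt\,(f-\bar f)\circ\Phi_\Omega^t\,dt.$$

Then $\{\chi,\Omega\}=f-\bar f$ and $\|\chi\|_s\le T\|f\|_s$. Since $T\delta/(\sigma\rho)^2\le Cb$, the map $\Phi_\chi^1$ is defined on $\mathcal D_{s-2\sigma}$. It replaces $g$ by $g+\bar f$, and $f$ by

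$$f_+=\int_0^1\{Z+g+f-(1-t)(f-\bar f),\chi\}\circ\Phi_\chi^t\,dt.$$

By (10),

$$\|f_+\|_{s-2\sigma}\le\Big(\frac T{\sigma T'}+Cb\Big)\|f\|_s\le\frac CQ\|f\|_s\le e^{-1}\|f\|_s.$$

After $Q$ steps the remainder is at most $\delta e^{-Q}$ on $\mathcal D_{1/2}$.

The composed transformation is real on real points and differs from the identity by at most $Cb\rho$ on $\mathcal N_{\rho/2}$. By Cauchy's estimate and the contraction principle, every $z\in\mathcal B$ has a unique preimage $z'$ with $|z'-z|\le\rho/8$. This preimage is real and depends smoothly on $z$.

**Step 5: confinement.** While $z(t)\in\mathcal B$, only the remainder changes $\Omega(z'(t))$. By (4), $|\nabla_z\Omega|\le C$ on $\mathcal N_\rho$. Hence

$$\Big|\frac d{dt}\Omega(z'(t))\Big|\le\frac{C\delta e^{-Q}}\rho .$$

For $|t|\le e^Q$, the value $\Omega(z(t))$ therefore changes by at most $C\rho$. Since $H$ is conserved, $Z=H-\Omega-U$ changes by at most $C\rho+2\delta<b^2/4$. By (9), the solution cannot reach $|\lambda-\lambda^*|=b$. Finally, $b\le Q^{-2}$. ∎

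### B. Thermal equilibrium

**Theorem 2.** *There is $C_0=C_0(N)\ge100N^2$ with the following property. Suppose $L\le Q\le e^{L/C_0}$ and $\delta\le Q^{-C_0}$. Outside a fraction $1/Q$ of the volume of $\mathcal P$, every motion is quasi-periodic and satisfies*

$$|\lambda(t)-\lambda(0)|\le Q^{-2}\qquad\text{for all }t\in\mathbb R .$$

*For the realistic chains at large $E$, the exceptional fraction is at most $E^{-a}$, where $a=1/(3C_0)$. For the Morse ring in the Gibbs ensemble at large temperature $\Theta$, take $E=\Theta\log^2\Theta$. The same conclusion then holds with probability at least $1-\Theta^{-a/2}$.*

We use the KAM theorem of Biasco and Chierchia [18, Theorem 1], specialized to one base point $I^*$.

> Let $h(I)$ and $f(I,\theta)$ be real analytic, and holomorphic for $|I-I^*|<R$, $|\operatorname{Im}\theta|<s\le1$. Let $\mathsf M=\sup\|D^2h\|$ and $|f|\le\delta$. Assume $|\det D^2h(I^*)|\ge c_1\mathsf M^n>0$ and $\delta':=\delta/(\mathsf MR^2)\le cs^{4(N+1)}$. Then quasi-periodic invariant tori of $h+f$, lying in $|I-I^*|<R$, cover $\{|I-I^*|<cR\}\times\mathbb T^n$ up to measure $CR^ns^{-3(N+1)}\sqrt{\delta'}$. The constants depend only on $n$ and $c_1$.

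*Proof of Theorem 2.* We choose $C_0$ last. Both $\delta$ and $\varepsilon^{1/N}$ can then be made smaller than any prescribed power of $1/Q$. We call such quantities negligible. The exponents $C,C_1,C_2,C_3$ below do not depend on $C_0$.

**Step 1: close eigenvalues.** The set $\mathcal P$ contains all states with $|p|\le1$ and $x_j\ge L/(2N)$, so its volume is at least $cL^n$. For $H_0\le2$, formula (5) gives $I_k\le CL(\lambda_{k+1}-\lambda_k)$. Phase volume is $(2\pi)^n\,dI$, and therefore

$$\operatorname{vol}\{H_0\le2,\ \min_k(\lambda_{k+1}-\lambda_k)\le d\}\le CdL^n.\tag{11}$$

At a cost $CQ^{-2}L^n$ in volume, we restrict $\lambda$ to the convex set

$$\Lambda=\Big\{\sum\lambda_k=0,\ |\lambda|\le2,\ \lambda_{k+1}-\lambda_k\ge10Q^{-2}\Big\}.$$

**Step 2: frequencies.** On $\Lambda$, Lemma 2 applies to every $u$ with $\eta=Q^{-2}$. Thus $D\mathcal A-M$ is negligible, and $\|D\mathcal A-L\|\le L/5$. We work on the hyperplane of vectors with zero sum.

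Write $H_0=h(\mathcal A)$ and $v=\nabla h$. Then $\lambda=(D\mathcal A)^{\mathsf T}v$, so $v-M^{-1}\lambda$ is negligible. Differentiation in $\lambda$ gives

$$Dv=(D\mathcal A)^{-\mathsf T}\big(1-\nabla^2K_u|_{u=v}\big).$$

By Lemmas 2 and 3, the last Hessian is $O(1/L)$. Hence $\|L\,Dv-1\|\le1/3$.

Both $\mathcal A/L$ and $Lv$ are therefore uniformly bi-Lipschitz functions on $\Lambda$. All singular values of $D^2h$ lie between $cL^{-2}$ and $CL^{-2}$. The same statements hold for the actions $I$ and frequencies $\omega$, which are obtained from $\mathcal A$ and $v$ by fixed linear isomorphisms.

At a further cost $CQ^{-2}L^n$, we keep only actions $I^*$ whose frequencies satisfy

$$|k\cdot\omega^*|\ge L^{-1}Q^{-2}|k|^{-N},\qquad k\in\mathbb Z^n\setminus\{0\}.\tag{12}$$

**Step 3: complex action-angle variables.** Fix such an $I^*$, with spectrum $\lambda^*$. Place the atoms at equal distances and take complex $p$ with $|p-\lambda^*|<Q^{-2}$. Gershgorin's theorem gives $\lambda=p+O(\varepsilon^{1/N})$.

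By Cauchy's estimates and the inverse function theorem, these states form a holomorphic family $z^\circ(I)$ for $|I-I^*|<Q^{-C}$. On that ball, the derivatives of $z^\circ$ and $\omega$ of order at most two are bounded by $Q^C$.

The family is Lagrangian because $q$ is constant. If $\Phi_I^\theta$ is the joint flow of the actions, then by [11]

$$\Xi(I,\theta)=\Phi_I^\theta z^\circ(I)$$

is a real canonical chart for all tori with $I$ near $I^*$. We must extend it to a complex domain whose widths are powers of $1/Q$.

By Lemma 2, the vector fields of the actions are holomorphic and bounded by $Q^C$ within distance $Q^{-C}$ of the torus $I^*$. We can thus choose $s=Q^{-C_1}$ so that $\Phi_I^\theta$, for complex $|\theta|\le3s$, is defined within distance $s$ of this torus and moves points by less than $1/10$.

The segment $\{t\omega^*:0\le t\le T\}$ is $s$-dense in $\mathbb T^n$ for some $T=Q^{C_2}$. To see this, take a smooth bump of mean one supported in any ball of radius $s$, with Fourier coefficients at most $C(s|k|)^{-2N}$. By (12), its average over the segment is $1+O(LQ^2s^{-2N}/T)$. This is positive for large $C_2$.

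By Lemma 1, there is $R=Q^{-C_3}$ such that, for complex $|I-I^*|<R$ and $0\le t\le T$, the point $\Phi_0^tz^\circ(I)$ lies within $s$ of the torus. We may also require $T|\omega(I)-\omega^*|\le s$ and $\|D^2h\|\le CL^{-2}$ there.

Given real $\theta_0$, choose $t\in[0,T]$ and $k\in\mathbb Z^n$ with $|\theta_0-t\omega^*-2\pi k|\le s$. For real arguments,

$$\Xi(I,\theta)=\Phi_I^{\,\theta-t\omega(I)-2\pi k}\,\Phi_0^t\,z^\circ(I).$$

The right side is holomorphic for $|I-I^*|<R$ and $|\theta-\theta_0|<s$. These local extensions agree on overlaps by the identity theorem. Their values have $x\in\mathcal X$. Hence $U\circ\Xi$ is holomorphic and bounded by $\delta$ for $|I-I^*|<R$, $|\operatorname{Im}\theta|<s$.

**Step 4: measure.** The quantity $\delta'\le C\delta L^2R^{-2}$ is negligible, so the KAM theorem applies. The retained actions are covered by at most $C(L/R)^n$ balls of radius $cR$ centred at retained points. The total volume lost in these balls is at most $Q^{-2}L^n$.

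The exceptional fraction is thus at most $CQ^{-2}\le1/Q$. Each invariant torus stays in one ball of radius $R$, on which $\lambda$ varies by at most $CR/L\le Q^{-2}$. For the realistic chains take $Q=\lceil E^a\rceil$.

**Step 5: Gibbs ensemble.** Put $\kappa=E/\Theta=\log^2\Theta$. The Gibbs weight is $e^{-\kappa H}$. Restricting to $x_j\ge L/(2N)$ shows that its integral is at least $c\kappa^{-n/2}L^n$.

For Morse, $H\ge H_0/2-2N/E$. Hence $\mathcal P=\{H\le1\}$ and $\int e^{-H}\le CL^n$. The weight of $\{H>1\}$ is therefore at most $Ce^{-\kappa}L^n$. The exceptional part of $\mathcal P$ has weight at most $Ce^{\kappa\delta}L^n/Q$. The total exceptional probability is at most

$$C\kappa^{n/2}(Q^{-1}+e^{-\kappa})\le\Theta^{-a/2}.\qquad∎$$

### C. Form and tracks of the kinks

We now show that the conserved numbers describe moving kinks. Call an instant *free* if $\sum a_j^2\le L^{-1/2}$, so that no collision is in progress.

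**Theorem 3.** *Consider a solution on the time interval given by Theorem 1 or 2.*

*(a) In every subinterval of length at least $L$, all but a fraction $CL^{-1/2}$ of the instants are free. At a free instant, the atomic velocities in increasing order equal $\lambda(0)+O(L^{-1/4})$.*

*(b) Suppose $\lambda_k(0)$ is at distance at least $L^{-1/12}$ from the other eigenvalues. Then there is a continuous track $y_k(t)$ with*

$$y_k(t)-y_k(t')=\lambda_k(0)(t-t')+O\big(L^{-1/3}(L+|t-t'|)\big).\tag{13}$$

*At each free instant exactly one atom has velocity $\lambda_k(0)+O(L^{-1/4})$. Its position is $y_k(t)+O(L^{2/3})$ modulo $L$.*

*Proof.* On $\mathcal P$ we have $|\nabla U|\le C\delta$ and $|q_j-jL/N|\le CL$. The virial identity reads

$$\frac d{dt}\sum_j\Big(q_j-\frac{jL}N\Big)p_j=\sum_jp_j^2+\sum_ja_j^2\Big(x_j-\frac LN\Big)+O(L\delta).$$

Since $xe^{-x}\le1$, integration over an interval of length $S\ge L$ gives

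$$\frac1S\int\sum_ja_j^2\,dt\le\frac CL.\tag{14}$$

Part (a) follows from Markov's inequality, the bound $\|J-\operatorname{diag}p\|\le2\max a_j$, and the bound on $\lambda(t)-\lambda(0)$.

For (b), let $\psi$ be a unit eigenvector of $J$ for $\lambda_k$. We have $\dot J=[B,J]+O(\delta)$, where $B$ is anti-Hermitian with entries of modulus $a_j/2$ on the bonds. The eigenvalue is isolated, so a choice of phase gives $\dot\psi=B\psi+O(L\delta)$. Thus

$$\frac d{dt}|\psi_j|^2=c_{j-1}-c_j+O(L\delta),\qquad|c_j|\le a_j.$$

Put $X=\sum_j|\psi_j|^2e^{2\pi iq_j/L}$. Summation by parts and the eigenvalue equation give

$$\dot X=\frac{2\pi i\lambda_k(0)}LX+O\Big(\frac1L\sum_j(1+|x_j|)a_j+L^{-3}\Big).$$

Since $(1+|x_j|)a_j\le Ca_j^{2/3}$, Hölder's inequality and (14) bound the integral of the error by $CSL^{-4/3}$.

At a free instant, (a) singles out one atom $j$. All others have $|p_i-\lambda_k|\ge L^{-1/12}/2$. Since $\|(\operatorname{diag}p-\lambda_k)\psi\|\le2L^{-1/4}$, we get $\sum_{i\ne j}|\psi_i|^2\le CL^{-1/3}$. Hence $X=e^{2\pi iq_j/L}+O(L^{-1/3})$.

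Every instant is within $L$ of a free one, so $|X|\ge1/2$ throughout. A continuous branch of $y_k=(L/2\pi)\arg X$ has the stated properties. ∎

This is the kink described in [1]: one atom carries the momentum and then hands it on. In the periodically extended chain, the number of the carrier atom is $Ny_k/L+O(1)$. In the original units, the kink therefore has mean speed

$$\frac{\sqrt E}{\ell+\log E}\,\big(\lambda_k(0)+O(L^{-1/3})\big)\quad\text{sites per unit time}.$$

By (11) and Step 2 of Sec. III B, outside a fraction $CL^{-1/12}$ of $\mathcal P$ all eigenvalues are separated by $L^{-1/12}$ from one another and from zero. The speed of sound is of order one. A typical equilibrium state thus contains $N$ distinct supersonic kinks, which cross infinitely often and never decay.

### D. π-mode, white noise, shock waves and breathers

The first three initial conditions of [1] have equally spaced atoms. For them, $\lambda(0)$ is the ordered list of scaled initial velocities, up to $O(E^{-1/2})$. By Theorems 1 and 3, this list is reproduced at every free instant during the time $\exp(E^{1/(130N)})$.

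- The π-mode may lose its spatial order, but the atoms keep nearly equal speeds.
- White noise retains its particular sample of velocities.
- The shock-wave data retain three fast velocities of each sign.

For the breather pattern $A(\dots,0,-\frac12,1,-\frac12,0,\dots)$ at high energy, one compressed bond holds almost all the energy. Then $\lambda(0)=(-1,0,\dots,0,1)+o(1)$. Theorem 3(b) gives two kinks with nearly equal energies moving in opposite directions, as observed in [1].

At the moderate energy used in [1], the kinks reached the same state from all these initial conditions. At sufficiently high energy, that loss of memory takes at least a stretched-exponential time.

### E. Power potentials

On $\mathcal X$ we have $|r_j|\le R_0=C\log E$. A Taylor polynomial of the Morse potential of degree $d\ge6R_0$ has error at most $3\sum_{k>d}(eR_0/k)^k\le1$ there. This adds only $N/E$ to $\delta$. The results on $\mathcal P$ therefore survive truncation at degree $C\log E$.

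A fixed power-law wall, such as that of Lennard-Jones, behaves differently.

**Theorem 4.** *Consider a ring of fixed length with bond energy $r^{-\mu}-gr^{-\mu'}$, where $r$ is the distance, $\mu>1$ and $0<\mu'<\mu$. There is $c_\mu>0$ with the following property. For each $\xi>0$ and all large $E$, some solution of energy at most $E$ has two instants, $o(E^{-1/2})$ apart, at which the potential energy is below $\xi E$ and the ordered velocity lists differ by at least $c_\mu\sqrt E$.*

*Proof.* First take an open chain of three atoms with $V=r^{-\mu}$. Release it from rest with bonds $r_0\pm s$, where $V(r_0)=1/2$. By time reversal, each incoming velocity is minus the corresponding outgoing one. The middle atom has the median velocity, so it suffices to show that its final velocity is nonzero for some small $s$.

We linearize about the symmetric orbit, as in Yoshida's method [19]. For $s=0$, both bonds equal $r(t)$, with $\ddot r=-V'(r)$. Their variations are $\pm y$, where

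$$\ddot y=-3V''(r)\,y,\qquad y(0)=1,\quad\dot y(0)=0.$$

For small $s$ the bonds grow linearly in time, uniformly in $s$, so $V''=O(t^{-\mu-2})$. The final velocities are therefore differentiable in $s$. The derivative for the middle atom is $\frac23\dot y(\infty)$.

Use $w=\dot r\in(-1,1)$ as the variable and put $\nu=1+1/\mu\in(1,2)$. Then $V=(1-w^2)/2$, $\dot w=\mu V^\nu$ and $V''=\nu V'^2/V$. The equation becomes

$$\big((1-w^2)^\nu y_w\big)_w+6\nu(1-w^2)^{\nu-1}y=0,$$

and $\dot y$ is a constant multiple of $(1-w^2)^\nu y_w$. The exponents at $w=\pm1$ are $0$ and $1-\nu$.

Suppose $\dot y(\infty)=0$. Then the even function $y$ is regular at both ends. By Green's identity, it is orthogonal, with weight $(1-w^2)^{\nu-1}$, to each Gegenbauer polynomial whose eigenvalue $k(k+2\nu-1)$ differs from $6\nu$. These eigenvalues are

$$0,\quad2\nu,\quad2+4\nu,\quad6+6\nu,\ \dots$$

None equals $6\nu$ when $\nu>1$. Completeness gives $y=0$, a contradiction.

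Fix a small $s$ for which the velocity list changes. Rescale this orbit by $(E/2)^{-1/\mu}$ in length and $(E/2)^{1/2}$ in velocity. Put it on the ring, with the other atoms at rest at distances of order one. On bounded intervals of rescaled time, the attraction and the other bonds have a vanishing effect as $E\to\infty$. Two sufficiently distant rescaled times give the claim. ∎

The exceptional value $\nu=1$, for which $2+4\nu=6\nu$, corresponds to $V''=V'^2/V$. This is exactly the exponential wall.

## IV. SUMMARY

In a Morse or Exp-6 ring at sufficiently high energy, the kink velocities are almost constant for a stretched-exponential time, for every initial state. In equilibrium, with probability tending to one, the ring carries $N$ supersonic kinks that pass through one another forever. These statements require no small parameter in the Morse potential. The statement for all initial states fails for a power-law wall.

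The number of atoms is arbitrary but fixed, the exponents are not optimized, and the energy threshold has not been computed. For Exp-6, large $E$ requires large $\alpha$. The theorems therefore make no quantitative claim about the neon parameters of [1], where growth and decay of kinks were visible within the simulation time.
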